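\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\qut}{Qut}
\DeclareMathOperator{\tr}{tr}
\newcommand{\sq}{\mathbin{\square}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lr}{\leftrightarrow}

\title{Nonlocal symmetry and prime factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph has nonlocal symmetry if its automorphism game has a winning quantum correlation that no classical strategy reproduces. Roberson and Schmidt proved that $K_n$ has this property exactly when $n\ge5$. We extend their theorem to all cartesian products of complete graphs: $K_{n_1}\sq\cdots\sq K_{n_k}$ has nonlocal symmetry if and only if some $n_i\ge5$ or at least four of the $n_i$ equal $2$. More generally, a connected graph has nonlocal symmetry if and only if one of its prime factors does, or two of them are quantum isomorphic but not isomorphic, or at least four of them are $K_2$. This answers their questions on cubes, folded cubes and cartesian products. The main tool is a quantum version of the Sabidussi--Vizing factorization theorem.

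We also sharpen the threshold for complete graphs, by showing that the quantum correlations of $K_n$ form a polytope only for $n\le4$. Finally, we give a criterion for disjoint unions and classify the graphs on at most seven vertices.
\end{abstract}

\section{Introduction}

There are two ways to say that the symmetries of a graph go beyond its automorphism group. The graph has \emph{quantum symmetry} if the algebra of its quantum automorphism group~\cite{Ban} is non-commutative. It has \emph{nonlocal symmetry} if entangled players of its automorphism game~\cite{AMR} can win while producing statistics that are out of reach for classical players. The second notion is due to Roberson and Schmidt~\cite{RS}. Their main theorem is that $K_n$ has nonlocal symmetry precisely for $n\ge5$, although quantum symmetry begins at $n=4$. They used it to treat all graphs on five vertices, and they ruled out nonlocal symmetry for certain products under a spectral hypothesis. They left open the cubes $Q_d$ with $d\ge4$, the folded cubes from the Clebsch graph onwards, and cartesian products in general. For the last problem they proposed proving a quantum analog of Sabidussi's description of the automorphisms of a product. Later work on nonlocal symmetry has dealt with group invariant quantum Latin squares~\cite{AR} and with quantum graphs~\cite{OOT}.

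Here we solve these three problems. Our main result (Theorem~\ref{thm:main}) is that a connected graph has nonlocal symmetry exactly when one of its prime factors has it, when two prime factors are quantum isomorphic without being isomorphic, or when $Q_4$ is a factor. In particular this decides every product of complete graphs (Corollary~\ref{cor:hamming}). The case of a single factor is the theorem of~\cite{RS}, whose $K_4$ half we use as an input. In Section~\ref{sec:examples} we strengthen its other half, by showing that the set of quantum correlations of $K_5$ is not even a polytope, and we construct a nonlocal symmetry of $Q_4$. In Section~\ref{sec:factor} we prove that quantum isomorphisms of connected graphs split along prime factors, except that the factors $K_2$ may mix with each other. Section~\ref{sec:products} derives the main result and its counterpart for disjoint unions. One consequence is that a connected graph $G$ has quantum symmetry if and only if $G\cup K_2$ has nonlocal symmetry. This supplies a game that always detects quantum symmetry, as was also asked for in~\cite{RS}. Section~\ref{sec:small} extends the classification of small graphs from five vertices to seven.

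The closest earlier results to Section~\ref{sec:factor} are the following. Banica and Bichon~\cite{BB11} computed the quantum automorphism group of a cartesian product of regular graphs under a spectral condition. Banica, Bichon and Collins~\cite{BBC} computed it for cubes, and Gromada~\cite{Gro} for powers of larger complete graphs. The theorem of~\cite{ADK} has a similar name but concerns the lexicographic product. Cai, Guo, Gavrilyuk and Ponomarenko~\cite{CGGP} showed that the $6$-dimensional Weisfeiler--Leman algorithm recognizes cartesian decomposability. That does not give our result, since this algorithm can distinguish quantum isomorphic graphs.

\section{Background}\label{sec:background}

Graphs are finite and simple. We write $A_G$ for the adjacency matrix, $d(x,y)$ for distance, and $mG$ for $m$ disjoint copies of $G$. The \emph{cartesian product} $G\sq H$ has adjacency matrix $A_G\otimes I+I\otimes A_H$. A connected graph other than $K_1$ is \emph{prime} if it is not a product of two smaller graphs. Each connected graph is a product of primes, uniquely up to order and isomorphism~\cite{Sab,Viz}. A \emph{Hamming graph} is a product of complete graphs, possibly of different sizes. The cube $Q_d$ is the product of $d$ copies of $K_2$, with $Q_0=K_1$. Automorphisms are called \emph{disjoint} if they are non-trivial and no vertex is moved by two of them.

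\subsection{Quantum isomorphisms}

A \emph{magic unitary} is a matrix $U=(u_{xa})$ of projections in a nonzero unital $C^*$-algebra whose rows and columns sum to $\one$. It is square and unitary, and distinct entries in a row or column are orthogonal. It is a \emph{quantum isomorphism} from $G$ to $H$ if $A_GU=UA_H$. When one exists the graphs are \emph{quantum isomorphic}, and then one exists over an algebra with a tracial state~\cite{LMR}.

The universal quantum isomorphism from $G$ to itself is the \emph{fundamental representation} of the quantum automorphism group $\qut(G)$, and its entries generate $C(\qut(G))$. The Haar state of this algebra is a trace, and it is faithful on the $*$-algebra generated by the entries~\cite{Wor}. We will use that magic unitaries of size at most three have commuting entries~\cite{Wang}, and that two disjoint automorphisms give quantum symmetry~\cite{Sch}.

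With $U$ fixed, write $B\lr B'$ for scalar matrices satisfying $BU=UB'$. The following fact is standard, see~\cite{LMR}.

\begin{lemma}\label{lem:corr}
We have $B\lr B'$ if and only if $B_{xy}=B'_{ab}$ whenever $u_{xa}u_{yb}\ne0$.
\end{lemma}
\begin{proof}
The $xb$-entry of $BU-UB'$ is $\sum_{a,y}(B_{xy}-B'_{ab})u_{xa}u_{yb}$. Multiplying by $u_{xa}$ on the left and by $u_{yb}$ on the right isolates a single term.
\end{proof}

Thus $\lr$ is preserved by linear combinations, products and transposes, and by applying any function entrywise to one or several matrices. In particular, a quantum isomorphism of connected graphs intertwines their distance matrices. Also, if $B\lr B'$ then $B=0$ if and only if $B'=0$.

\subsection{Correlations and nonlocal symmetry}

A magic unitary $U$ and a tracial state $\tau$ define a \emph{correlation}
\[p(a,b|x,y)=\tau(u_{xa}u_{yb}).\]
This is the probability that two players who are asked $x$ and $y$ answer $a$ and $b$. Passing to the GNS representation, we may assume that $\tau$ is a faithful normal trace on the von Neumann algebra generated by the entries. The set $Q(G)$ of winning quantum correlations for the $G$-automorphism game consists of the correlations with $A_GU=UA_G$. Equivalently, these are the ones given by tracial states on $C(\qut(G))$~\cite[Lemmas~2.4 and~2.6]{RS}.

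A correlation is \emph{local} if the players can produce it using only shared randomness. The local elements of $Q(G)$ form a polytope $L(G)$: they are the functions $\Pr[\pi(x)=a,\ \pi(y)=b]$ for a random automorphism $\pi$. The graph has \emph{nonlocal symmetry} if $Q(G)\ne L(G)$. We write $Q(n)$ and $L(n)$ when $G=K_n$.

Restricting the questions preserves locality. Hence the matrices $U\oplus I$ and $U\otimes I$ show that nonlocal symmetry passes from $G$ to $G\cup H$ and to $G\sq H$. The other results that we need from~\cite{RS} are Theorem~3.13, Proposition~6.4, Lemma~5.2, Proposition~5.9 and Theorem~4.10 there. We collect them in that order.

\begin{theorem}[\cite{RS}]\label{thm:RS}\leavevmode
\begin{itemize}
\item[(a)] $Q(n)=L(n)$ for $n\le4$.
\item[(b)] The cube $Q_d$ has no nonlocal symmetry for $d\le3$.
\item[(c)] If $V$ and $W$ are magic unitaries, each with commuting entries, then every correlation of $V\oplus W$ is local.
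\item[(d)] If $G$ is connected and has no quantum symmetry, then $2G$ has no nonlocal symmetry.
\item[(e)] A graph with three disjoint automorphisms has nonlocal symmetry.
\end{itemize}
\end{theorem}

\section{Nonlocal symmetry in complete graphs and cubes}\label{sec:examples}

This section contains two explicit constructions. The first gives a curve of nonlocal correlations for $K_5$ in dimension three, where~\cite{RS} used dimension five. The second treats $Q_4$.

\subsection{$Q(5)$ is not a polytope}

We use five projections that are orthogonal around a pentagon, as in~\cite{KCBS}. They form a quantum matching of the $5$-cycle (compare~\cite{CMNR}), and therefore a symmetric magic unitary.

\begin{theorem}\label{thm:K5}
The set $Q(n)$ is a polytope if and only if $n\le4$. For $n\ge5$ it contains nonlocal correlations of magic unitaries over $M_3(\mathbb C)$.
\end{theorem}
\begin{proof}
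For $n\le4$ use Theorem~\ref{thm:RS}(a). Let $n\ge5$ and consider the cycle on $1,\dots,5$. Let $F$ be the face of $Q(n)$ on which the following nonnegative linear functions of $p$ vanish: $\tau((u_{ij}-u_{ji})^2)$ for all $i,j$, and $\tau(u_{ij})$ for all distinct $i,j$ that do not form an edge of the cycle. For $p\in F$ and faithful $\tau$, the projections $P_i=u_{i,i+1}=u_{i+1,i}$ satisfy $P_iP_{i+1}=0$, with indices modulo $5$. Conversely, any five such projections give a point of $F$, by putting $u_{ii}=\one-P_{i-1}-P_i$ for $i\le5$ and $u_{ii}=\one$ for $i>5$.

Let $R=\one-P_1-P_2$ and $Y=P_3+P_5$, and set
\[a=\tau(R(\one-P_4)),\qquad b=\tau(RY),\qquad c=\tau(RY^2).\]
Since $P_5RP_3=P_5P_3$, we have $c=b+2\tau(P_3P_5)$. So $a,b,c$ are linear functions of $p\in F$. As $R$ is a projection and $P_4Y=0$,
\[a-2\lambda b+\lambda^2c=\tau\big(R(\one-P_4-\lambda Y)^2\big)\ge0\quad\text{for all }\lambda\in\mathbb R.\]
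Hence $M(p)=\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$ is positive semidefinite on $F$.

For $t>0$, let $P_1,\dots,P_5$ be the projections onto
\[(1,0,0),\quad(0,1,0),\quad(1,0,-t),\quad(t,t,1),\quad(0,1,-t).\]
Cyclically consecutive vectors are orthogonal, and the normalized trace gives
\[a=\frac{2t^2}{3(1+2t^2)},\qquad b=ya,\qquad c=y^2a,\qquad\text{where } y=\frac{1+2t^2}{1+t^2}.\]
As $t$ varies, $y$ runs through the interval $(1,2)$. So $M(F)$ meets infinitely many rays of rank one matrices. These are extreme rays of the positive semidefinite cone, and therefore each contains the image of an extreme point of $F$. Thus neither $F$ nor $Q(n)$ is a polytope.

A local point of the face $F$ is a mixture of deterministic points of $F$. At those the $P_i$ are $0$ or $1$, and $c-3b+2a=R(1-P_4)(Y-1)(Y-2)\ge0$. Our examples have $c-3b+2a=a(y-1)(y-2)<0$, so they are nonlocal.
\end{proof}

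\subsection{$Q_4$ has nonlocal symmetry}

Identify the vertices of $Q_4$ with the subsets of $\{1,2,3,4\}$. For a real orthogonal $4\times4$ matrix $g$, let $m(S,T)$ be the square of its minor with rows $S$ and columns $T$. We put $m(\emptyset,\emptyset)=1$, and $m(S,T)=0$ if $|S|\ne|T|$. The next lemma is a concrete form of the identity $\qut(Q_d)=O_d^{-1}$ from~\cite{BBC}. It is modelled on the Pauli representation of $S_4^+$~\cite{BC}.

\begin{lemma}\label{lem:clifford}
The function $p(T,T'|S,S')=\frac1{16}\,m(S\sd S',T\sd T')$ belongs to $Q(Q_4)$.
\end{lemma}
\begin{proof}
Let $\gamma_1,\dots,\gamma_4\in M_4(\mathbb C)$ be anticommuting self-adjoint unitaries. Their increasing products $\gamma_T$ form an orthonormal basis of $M_4(\mathbb C)$ for the normalized trace $\tr$. The elements $\gamma_i'=\sum_jg_{ij}\gamma_j$ satisfy the same relations. Since $\gamma'_S$ is the antisymmetrized product of its factors,
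\[\gamma'_S=\sum_{|T|=|S|}\det(g_{S,T})\,\gamma_T.\]
The vectors $\xi_{ST}=\gamma'_S\gamma_T$ form an orthonormal basis when either index is fixed. So the projections onto them form a magic unitary on this $16$-dimensional Hilbert space. Its correlation is
\[\tfrac1{16}|\langle\xi_{ST},\xi_{S'T'}\rangle|^2=\tfrac1{16}|\tr(\gamma_{T\sd T'}^*\gamma'_{S\sd S'})|^2=\tfrac1{16}\,m(S\sd S',T\sd T').\]
The vectors are thus orthogonal unless $|S\sd S'|=|T\sd T'|$. By Lemma~\ref{lem:corr}, the magic unitary commutes with $A_{Q_4}$.
\end{proof}

\begin{theorem}\label{thm:cube}
The cube $Q_d$ has nonlocal symmetry if and only if $d\ge4$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:RS}(b) and $Q_{d+1}=Q_d\sq K_2$, it suffices to treat $d=4$. Apply Lemma~\ref{lem:clifford} to the orthogonal matrix
\[g=\frac15\begin{pmatrix}4&-2&-2&-1\\2&4&-1&2\\2&1&4&-2\\1&-2&2&4\end{pmatrix}.\]
Every automorphism of $Q_4$ has the form $S\mapsto\pi(S)\sd R$ with $\pi\in S_4$. If $p$ were local, there would therefore be a random $\pi\in S_4$ with
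\begin{equation}\label{eq:minors}
\Pr[\pi(S)=T]=\sum_Rp(R,R\sd T|\emptyset,S)=m(S,T)\quad\text{for all }S,T.
\end{equation}
Suppose that $\pi\{1,4\}=\{2,3\}$. Then $(\pi(1),\pi(2))$ is one of $(3,1)$, $(2,4)$, $(3,4)$, $(2,1)$, and in the last case $\pi\{1,3\}=\{2,4\}$. Writing $ij$ for $\{i,j\}$, we obtain
\[m(14,23)\le m(12,13)+m(12,24)+m(12,34)+m(13,24).\]
The five corresponding minors of $5g$ are $-8,0,0,-5,5$. So the inequality reads $64\le50$, which is false.
\end{proof}

\begin{remark}
Takahashi~\cite{Tak} conjectured that a distribution satisfying~\eqref{eq:minors} exists for every unitary matrix. Coupling questions of this kind were studied earlier by Lyons~\cite{Lyo}, and we make no claim of priority for the fact that such a distribution can fail to exist.
\end{remark}

The folded cube $FQ_d$ is $Q_{d-1}$ with antipodal vertices joined. As observed in~\cite{RS}, $Q(Q_{d-1})\subseteq Q(FQ_d)$, because distances are preserved. Moreover $FQ_4=K_{4,4}$ has three disjoint automorphisms, and the smaller folded cubes have at most four vertices. This gives the following.

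\begin{cor}
The folded cube $FQ_d$ has nonlocal symmetry if and only if $d\ge4$. In particular, the Clebsch graph $FQ_5$ has nonlocal symmetry.
\end{cor}

\section{Factoring quantum isomorphisms}\label{sec:factor}

We now show that quantum isomorphisms respect prime factorization. The classical proofs follow edges around a graph, which cannot be done with non-commuting projections. Instead, we add edges to the prime factors for as long as the given magic unitary remains a quantum isomorphism. We will see that this stops only when every factor is complete. The problem is then reduced to Hamming graphs.

\subsection{Recognizing Hamming graphs}

\begin{definition}
Let $x,z$ be vertices of a connected graph $X$. Let $C(x,z)$ and $S(x,z)$ be the sets of neighbors of $z$ whose distance from $x$ is $d(x,z)-1$ and $d(x,z)$ respectively. With $e(V,W)$ the number of adjacent pairs in $V\times W$, define matrices $\psi_r^X$ by
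\begin{align*}
\psi_1^X(x,z)&=|C(x,z)|-d(x,z),\\
\psi_2^X(x,z)&=e(C(x,z),C(x,z)),\\
\psi_3^X(x,z)&=e(S(x,z),C(x,z))-|S(x,z)|.
\end{align*}
\end{definition}

All three vanish when $d(x,z)\le1$. In a product $X=X_1\sq\cdots\sq X_k$, distances add over the coordinates, and neighbors of $z$ in different directions are non-adjacent. Therefore
\begin{equation}\label{eq:additive}
\psi_r^X(x,z)=\sum_i\psi_r^{X_i}(x_i,z_i).
\end{equation}
The next lemma is a variant of the metric characterizations of cubes and Hamming graphs by Foldes~\cite{Fol} and Mulder~\cite{Mul}. We prove the form that we need.

\begin{lemma}\label{lem:recognize}
A connected graph $X$ with $\psi_1^X=\psi_2^X=\psi_3^X=0$ is a Hamming graph.
\end{lemma}
\begin{proof}
Vertices at distance two have exactly two common neighbors, and these are non-adjacent. So the common neighbors of two adjacent vertices form a clique, and each edge lies in a unique maximal clique. Call these cliques \emph{lines}.

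First we show that each line has a unique vertex nearest to a given vertex $x$. Suppose that distinct vertices $y,z$ of the line are equally far from $x$, so that $y\in S(x,z)$. Any vertex of $S(x,z)$ has at most one neighbor in $C(x,z)$, since two such neighbors would be adjacent, contradicting $\psi_2^X=0$. By $\psi_3^X=0$ it has exactly one. For $y$, this neighbor lies on our line and is nearer to $x$.

Next we show that, for any vertex $o$, the set $C(x,o)$ determines $x$. If it is empty then $x=o$. Otherwise fix $s\in C(x,o)$. For $t\in C(x,o)\setminus\{s\}$, let $s\vee t$ be the common neighbor of $s$ and $t$ other than $o$. Each $v\in C(x,s)$ is at distance two from $o$, and the common neighbor $t\ne s$ of $v$ and $o$ lies in $C(x,o)$. Hence
\[C(x,s)\subseteq\{s\vee t: t\in C(x,o)\setminus\{s\}\},\]
and equality holds by $\psi_1^X=0$. So $C(x,o)$ determines $C(x,s)$, and the claim follows by induction on $|C(x,o)|$.

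Now let $o$ have minimum degree, and let $\ell_1,\dots,\ell_k$ be the lines through $o$. Let $\phi_i(x)$ be the vertex of $\ell_i$ nearest to $x$. The coordinates of $\phi(x)=(\phi_1(x),\dots,\phi_k(x))$ that differ from $o$ are exactly the elements of $C(x,o)$. Thus $\phi$ is injective.

We check that $\phi(x)$ and $\phi(y)$ differ in one coordinate when $x\sim y$. If $d(y,o)=d(x,o)-1$, then $C(y,o)$ is $C(x,o)$ with one element removed, and we are done. Suppose that $d(x,o)=d(y,o)$. The line through $x$ and $y$ contains a vertex $w$ nearer to $o$. So $C(x,o)$ and $C(y,o)$ arise from $C(w,o)$ by adding elements $s$ and $t$ respectively, and $s\ne t$. Let $s\in\ell_i$, and note that $C(w,o)$ misses $\ell_i$. We have $d(y,s)\le d(x,s)+1=d(y,o)$, so $\phi_i(y)\ne o$. Therefore $\phi_i(y)=t$, and only the $i$th coordinates differ.

It follows that $\phi$ embeds $X$ as a subgraph of the product of the complete graphs on the $\ell_i$. This product is connected and regular of degree $\deg(o)$. Since $X$ has minimum degree $\deg(o)$, the embedding is an isomorphism.
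\end{proof}

The point of these particular matrices is that they count planar configurations. So the following is an instance of the theory of Man\v{c}inska and Roberson~\cite{MR}, but a direct calculation is short.

\begin{lemma}\label{lem:natural}
For a quantum isomorphism between connected graphs $X$ and $Y$, we have $\psi_r^X\lr\psi_r^Y$ for $r=1,2,3$.
\end{lemma}
\begin{proof}
Let $A=A_X$ and $A'=A_Y$. For matrices $M,N$ define
\[T(M,N)_{xz}=\sum_{y,w}M_{xy}N_{xw}A_{yw}A_{yz}A_{wz},\]
and define $T'$ in the same way from $A'$. Let $D_m$ be the $01$-matrix of pairs at distance $m$ in $X$, with $D_{-1}=0$. On such pairs, $\psi_1^X$, $\psi_2^X$ and $\psi_3^X$ agree with
\[D_{m-1}A-mD_m,\qquad T(D_{m-1},D_{m-1}),\qquad T(D_m,D_{m-1})-D_mA.\]
So it suffices to show that $M\lr M'$ and $N\lr N'$ imply $T(M,N)\lr T'(M',N')$. By orthogonality within a column,
\[\sum_zA_{yz}A_{wz}u_{zc}=(AU)_{yc}(AU)_{wc}=\sum_{b,e}A'_{bc}A'_{ec}\,u_{yb}u_{we}.\]
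Also $A_{yw}u_{yb}u_{we}=A'_{be}u_{yb}u_{we}$ by Lemma~\ref{lem:corr}. Therefore
\[(T(M,N)U)_{xc}=\sum_{b,e}A'_{be}A'_{bc}A'_{ec}\,(MU)_{xb}(NU)_{xe}.\]
Finally $(MU)_{xb}(NU)_{xe}=(UM')_{xb}(UN')_{xe}=\sum_au_{xa}M'_{ab}N'_{ae}$, by orthogonality within a row. So the right side equals $(UT'(M',N'))_{xc}$.
\end{proof}

\subsection{Completing the prime factors}

Given a prime factorization of a connected graph $G$, let $\widehat G$ be the Hamming graph on $V(G)$ obtained by replacing each prime factor with the complete graph on its vertices.

\begin{theorem}\label{thm:complete}
Every quantum isomorphism between connected graphs $G$ and $H$ is also a quantum isomorphism from $\widehat G$ to $\widehat H$.
\end{theorem}
\begin{proof}
Let $G_i$ and $H_j$ be the prime factors. Consider pairs of products $X=X_1\sq\cdots\sq X_k$ and $Y=Y_1\sq\cdots\sq Y_l$ such that $A_X\lr A_Y$, where $X_i$ and $Y_j$ arise from $G_i$ and $H_j$ by adding edges. One such pair is $(G,H)$. Choose a pair with the largest total number of edges. We show that each $X_i$ is complete, and the same argument applies to the $Y_j$.

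Suppose that $\psi_r^X\ne0$, and let $m\ge2$ be the least distance in $X$ at which it has a nonzero entry. By Lemma~\ref{lem:natural}, the corresponding distance for $Y$ is also $m$. Add to $X$ all edges $xz$ such that $d(x,z)=m$ and at least one of $\psi_r^X(x,z)$, $\psi_r^X(z,x)$ is nonzero. Do the same in $Y$. The new adjacency matrices are still related by $\lr$.

The new graphs are also still products. Indeed, let $d(x,z)=m$ and $\psi_r^X(x,z)\ne0$. By~\eqref{eq:additive}, $\psi_r^{X_i}(x_i,z_i)\ne0$ for some $i$. This number is itself an entry of $\psi_r^X$, at a pair differing only in coordinate $i$. So $d(x_i,z_i)\ge m$, and $x$ and $z$ agree in all other coordinates. For such pairs, whether an edge is added depends only on $x_i$ and $z_i$. The same holds in $Y$, and we have contradicted maximality. Hence all $\psi_r^X$ vanish. By~\eqref{eq:additive} and Lemma~\ref{lem:recognize}, each $X_i$ is a Hamming graph.

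Now consider $B=[A_G,A_X]$, which satisfies $B\lr[A_H,A_Y]$. We have
\[B=\sum_iI\otimes\cdots\otimes[A_{G_i},A_{X_i}]\otimes\cdots\otimes I,\]
and each commutator is antisymmetric. So the support of $B$ is the edge set of a cartesian product of graphs on the sets $V(G_i)$, and similarly for $[A_H,A_Y]$. These supports could be added to $X$ and $Y$. By maximality, $B_{xz}=0$ unless $x$ and $z$ are adjacent in $X$.

Let $x,y,z,w$ be an induced $4$-cycle of $X$, and write $g=A_G$. The vertices $x,z$ have no common neighbors in $X$ besides $y,w$, and vice versa. Thus
\[0=B_{xz}+B_{yw}=(g_{xy}+g_{xw}-g_{yz}-g_{wz})+(g_{yx}+g_{yz}-g_{xw}-g_{zw})=2(g_{xy}-g_{wz}).\]
So opposite edges of the cycle either both lie in $G$ or both do not. Write $X_i$ as the product of complete graphs on sets $W_1,\dots,W_s$ of size at least two. We have shown that whether an edge of $X_i$ lies in $G_i$ does not depend on the coordinates that it leaves unchanged. Hence $G_i$ is a product of graphs on $W_1,\dots,W_s$. Since $G_i$ is prime, $s=1$.
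\end{proof}

\subsection{A quantum Sabidussi--Vizing theorem}

We say that two magic unitaries \emph{commute entrywise} if each entry of one commutes with each entry of the other. A magic unitary acting on a Hilbert space is \emph{factorial} if the von Neumann algebra generated by its entries has trivial center.

\begin{lemma}\label{lem:split}
Let $U$ be a quantum isomorphism between connected graphs $G\sq G'$ and $H\sq H'$ such that $A_G\otimes I\lr A_H\otimes I$. Then $u_{(x,x'),(a,a')}=v_{xa}w_{x'a'}$ for entrywise commuting quantum isomorphisms $V$ from $G$ to $H$ and $W$ from $G'$ to $H'$. If $U$ is factorial, so are $V$ and $W$.
\end{lemma}
\begin{proof}
Subtracting gives $I\otimes A_{G'}\lr I\otimes A_{H'}$. Add the identity, take a high power and pass to supports. This yields $I\otimes J\lr I\otimes J$, where $J$ is the all ones matrix. In other words,
\[\sum_{y'}u_{(x,y'),(a,a')}=\sum_{b'}u_{(x,x'),(a,b')}.\]
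This projection therefore depends only on $x$ and $a$, and we call it $v_{xa}$. The two expressions show that $V$ is a magic unitary. Define $W$ symmetrically. Both $v_{xa}$ and $w_{x'a'}$ are sums of entries of the column $(a,a')$, so they commute and their product is $u_{(x,x'),(a,a')}$. Summing the entries of $(A_G\otimes I)U=U(A_H\otimes I)$ over $x'$ gives $A_GV=VA_H$, and likewise for $W$. Lastly, a central element of the von Neumann algebra of $V$ or $W$ is central in that of $U$.
\end{proof}

The next lemma is a reformulation of Gromada's theorem~\cite{Gro} that the $m$th cartesian power of $K_q$ has quantum automorphism group $S_q^+\wr S_m$ for $q\ge3$. We include a direct proof.

\begin{lemma}\label{lem:power}
Let $q\ge3$, and let $U$ be a factorial quantum isomorphism from the $m$th cartesian power of $K_q$ to itself. Then $u_{xa}=\prod_iv^i_{x_ia_{\sigma(i)}}$ for some $\sigma\in S_m$ and entrywise commuting $q\times q$ magic unitaries $V^1,\dots,V^m$, whose entries lie in the span of those of $U$.
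\end{lemma}
\begin{proof}
Put
\[P^i_r(a)=\sum_{x:\,x_i=r}u_{xa},\qquad F^{ij}_{rs}=q^{1-m}\sum_{x:\,x_i=r}\ \sum_{a:\,a_j=s}u_{xa}-\tfrac1q\one.\]
For fixed $a$ the projections $P^i_r(a)$ commute, and $u_{xa}=\prod_iP^i_{x_i}(a)$. The eigenspace of the adjacency matrix for the eigenvalue $m(q-1)-q$ consists of the sums of mean zero functions of one coordinate. It contains $x\mapsto\delta_{x_ir}-1/q$. Since $U$ commutes with the adjacency matrix, $a\mapsto P^i_r(a)-\frac1q\one$ is an operator valued sum of the same kind. Averaging identifies its terms:
\[P^i_r(a)=\tfrac1q\one+\sum_jF^{ij}_{ra_j}.\]

Any function of $a$ is uniquely a sum of components indexed by sets of coordinates, where a component depends only on its own coordinates and has mean zero in each of them. Let $j\ne k$. The $\{j,k\}$-component of $P^i_rP^i_{r'}=\delta_{rr'}P^i_r$ and the $\{j\}$-component of $(P^i_r)^2=P^i_r$ are
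\begin{gather}
F^{ij}_{rs}F^{ik}_{r't}+F^{ik}_{rt}F^{ij}_{r's}=0,\label{eq:anti}\\
\big(1-\tfrac2q\big)F^{ij}_{rs}=(F^{ij}_{rs})^2-\tfrac1q\textstyle\sum_{s'}(F^{ij}_{rs'})^2.\label{eq:square}
\end{gather}
By~\eqref{eq:anti} with $r'=r$, the element $F^{ik}_{rt}$ anticommutes with $F^{ij}_{rs}$ for every $s$. It then commutes with the right side of~\eqref{eq:square}, and hence with $F^{ij}_{rs}$, as $q\ne2$. So $F^{ij}_{rs}F^{ik}_{rt}=0$. Multiplying~\eqref{eq:anti} on the left by $F^{ij}_{rs}$ gives $(F^{ij}_{rs})^2F^{ik}_{r't}=0$, and so $F^{ij}_{rs}F^{ik}_{r't}=0$ by self-adjointness. The same argument applies to the transpose of $U$. Thus, whatever the subscripts,
\begin{equation}\label{eq:orth}
F^{ij}F^{ik}=0\ \text{ for }j\ne k,\qquad F^{ij}F^{hj}=0\ \text{ for }i\ne h.
\end{equation}

For $i\ne h$ and $j\ne k$, the $\{j,k\}$-component of $[P^i_r,P^h_{r'}]=0$ reads
\[[F^{ij}_{rs},F^{hk}_{r't}]=-[F^{ik}_{rt},F^{hj}_{r's}].\]
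By~\eqref{eq:orth}, the adjoint of the left side times the right side is zero. So both sides vanish. We have now shown that elements $F$ with different pairs of superscripts commute.

Let $z_{ij}$ be the projection onto the closed span of the ranges of the $F^{ij}_{rs}$. It is central in the von Neumann algebra of $U$, so it is $0$ or $\one$. By~\eqref{eq:orth}, each row and column of $(z_{ij})$ has at most one nonzero entry. Each row has one, since $\frac1q\one$ is not a projection. So $(z_{ij})$ is the matrix of a permutation $\sigma$, and $v^i_{rs}=\frac1q\one+F^{i\sigma(i)}_{rs}$ has the required properties.
\end{proof}

\begin{theorem}\label{thm:SV}
Let $G=G_0\sq G_1\sq\cdots\sq G_k$ and $H=H_0\sq H_1\sq\cdots\sq H_l$, where $G_0$ and $H_0$ are cubes and the other factors are primes with at least three vertices. Let $U$ be a factorial quantum isomorphism from $G$ to $H$. Then $G_0\cong H_0$, $k=l$, and
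\[u_{xa}=\prod_{i=0}^kv^i_{x_ia_{\sigma(i)}},\]
where $\sigma$ is a permutation of $\{0,\dots,k\}$ fixing $0$, and the $V^i$ are entrywise commuting quantum isomorphisms from $G_i$ to $H_{\sigma(i)}$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:complete}, $U$ is a quantum isomorphism from $\widehat G$ to $\widehat H$. An edge of a Hamming graph comes from a factor $K_q$ exactly when its ends have $q-2$ common neighbors. So for each $q$, the matrices of these edges in $\widehat G$ and $\widehat H$ are related by $\lr$. Repeated use of Lemma~\ref{lem:split} writes $U$ as a product of entrywise commuting factorial quantum isomorphisms, one for each $q$, between powers of $K_q$. The two exponents agree because magic unitaries are square. Take $V^0$ to be the piece with $q=2$, and apply Lemma~\ref{lem:power} to the others. This gives the stated formula with magic unitaries $V^i$.

By that formula, the matrix of pairs of vertices of $G$ agreeing outside coordinate $i$ is related by $\lr$ to the matrix of pairs of vertices of $H$ agreeing outside coordinate $\sigma(i)$. Take entrywise products with $A_G$ and $A_H$, and sum the resulting relation over the other coordinates of the row index. This gives $A_{G_i}V^i=V^iA_{H_{\sigma(i)}}$.
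\end{proof}

Irreducible representations are factorial, so the theorem applies to every pair of quantum isomorphic connected graphs. Part (b) below is the analog of Sabidussi's theorem proposed in~\cite[Section~7]{RS}.

\begin{cor}\label{cor:SV}
Let $G$ and $H$ be connected graphs.
\begin{itemize}
\item[(a)] They are quantum isomorphic if and only if their prime factors can be matched in quantum isomorphic pairs.
\item[(b)] If no prime factor of $G$ is quantum isomorphic to a prime factor of $H$, then the canonical map $C(\qut(G\sq H))\to C(\qut(G))\otimes_{\max}C(\qut(H))$ is an isomorphism.
\end{itemize}
\end{cor}
\begin{proof}
One direction of (a) is Theorem~\ref{thm:SV}. For the other, take the tensor product of the given quantum isomorphisms. For (b), apply the theorem in any irreducible representation of $C(\qut(G\sq H))$. The permutation $\sigma$ preserves the factors of $G$, and at most one of $G,H$ has a factor $K_2$. So $A_G\otimes I$ commutes with the fundamental representation in every irreducible representation, and hence in the algebra itself. Lemma~\ref{lem:split} now provides the inverse map.
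\end{proof}

\section{Products and unions}\label{sec:products}

We return to correlations. We first reduce nonlocal symmetry of a connected graph to its prime factors, and then that of an arbitrary graph to its components.

\subsection{Cartesian product}

\begin{theorem}\label{thm:main}
A connected graph has nonlocal symmetry if and only if at least one of the following holds:
\begin{itemize}
\item[(i)] one of its prime factors has nonlocal symmetry;
\item[(ii)] two of its prime factors are quantum isomorphic but not isomorphic;
\item[(iii)] at least four of its prime factors are $K_2$.
\end{itemize}
\end{theorem}
\begin{proof}
Nonlocal symmetry passes from a factor to the product. So (i) is sufficient, and so is (iii) by Theorem~\ref{thm:cube}. For (ii), let $V$ be a quantum isomorphism between non-isomorphic primes $G_1$ and $G_2$, over an algebra with a tracial state $\tau$. The magic unitary
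\[u_{(x_1,x_2),(a_1,a_2)}=v_{x_1a_2}\otimes v_{a_1x_2}\]
satisfies $A_{G_1}\otimes I\lr I\otimes A_{G_2}$ and $I\otimes A_{G_2}\lr A_{G_1}\otimes I$. With $\tau\otimes\tau$ it gives a correlation in $Q(G_1\sq G_2)$. If this were local, then by Lemma~\ref{lem:corr} any automorphism used with positive probability would carry the edges in the first direction exactly onto those in the second. It would then map a copy of $G_1$ isomorphically onto a copy of $G_2$, which is impossible.

Now suppose that $G$ satisfies none of the conditions. Write $G=G_0\sq\cdots\sq G_k$ as in Theorem~\ref{thm:SV}. Then no $G_i$ has nonlocal symmetry, where for $i=0$ we use Theorem~\ref{thm:RS}(b). Since $L(G)$ is closed and convex, by the Krein--Milman theorem it suffices to show that each extreme tracial state $\tau$ on $C(\qut(G))$ gives a local correlation $p$. The GNS representation of an extreme trace is factorial. So Theorem~\ref{thm:SV} provides $\sigma$ and $V^0,\dots,V^k$.

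The von Neumann algebras $\mathcal M_i$ of the $V^i$ commute and generate an algebra with trivial center. So each has trivial center, and hence a unique normal tracial state. If $b$ is a positive element of the algebra generated by the $\mathcal M_j$ with $j\ne i$, then $a\mapsto\tau(ab)$ is a normal trace on $\mathcal M_i$. Therefore $\tau(ab)=\tau(a)\tau(b)$, and this extends linearly in $b$. It follows that
\[p(a,b|x,y)=\prod_{i=0}^kp_i(a_{\sigma(i)},b_{\sigma(i)}|x_i,y_i),\]
where $p_i$ is the correlation of $V^i$. As (ii) fails, $G_{\sigma(i)}\cong G_i$. So after relabeling the answers, $p_i\in Q(G_i)=L(G_i)$. The players can thus produce $p$ by running independent classical strategies for the $p_i$.
\end{proof}

Complete graphs on at least two vertices are prime, and quantum isomorphic graphs have the same order. With Theorems~\ref{thm:RS}(a) and~\ref{thm:K5} we obtain the following.

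\begin{cor}\label{cor:hamming}
The graph $K_{n_1}\sq\cdots\sq K_{n_k}$ has nonlocal symmetry if and only if some $n_i\ge5$ or at least four of the $n_i$ equal $2$.
\end{cor}

Theorem~\ref{thm:main} also contains the statement aimed at in~\cite[Section~7]{RS}: if $G$ and $H$ are as in Corollary~\ref{cor:SV}(b) and have no nonlocal symmetry, then neither does $G\sq H$. The example $Q_2\sq Q_2$ shows that the hypothesis on the factors cannot simply be dropped.

\subsection{Disjoint union}

Any two incompatible two-outcome measurements can be used to violate a Bell inequality~\cite{WPF}. The next lemma adapts this idea to traces. It strengthens Theorem~\ref{thm:RS}(e), by replacing two of the three automorphisms with an arbitrary quantum symmetry.

\begin{lemma}\label{lem:activate}
If $G$ has quantum symmetry and $\aut(H)$ is non-trivial, then $G\cup H$ has nonlocal symmetry.
\end{lemma}
\begin{proof}
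Consider the fundamental representation $U$ of $\qut(G)$ in the GNS representation of the Haar trace $\tau$. It has two entries $e,f$ that do not commute. Let $T=\one-e-f$, and let $r$ be the spectral projection of $T$ for $(0,\infty)$. Let $P$ be the permutation matrix of a non-trivial automorphism of $H$. Then
\[U\oplus\big(P\otimes r+I\otimes(\one-r)\big)\]
is a magic unitary commuting with $A_{G\cup H}$, and $e,f,r$ are among its entries.

The quantity $\beta=\tau(e+f+r-ef-er-fr)$ is a linear function of the correlation. It is at most $1$ when $e,f,r\in\{0,1\}$, and hence for all local correlations. In our case $\tau(T^2)=\tau(T)+2\tau(ef)$ and $rT=\frac12(T+|T|)$, so
\[\beta=1-\tau(T)-\tau(ef)+\tau(rT)=1+\tfrac12\tau(|T|-T^2).\]
Since $\|T\|\le1$ and $\tau$ is faithful, $\beta>1$ unless $T^2$ is a projection. Suppose that it is. As $eT^2=efe=T^2e$, the element $efe$ is then a projection too. This gives $(fe-efe)^*(fe-efe)=efe-(efe)^2=0$. So $fe$ is self-adjoint, contrary to the choice of $e$ and $f$.
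\end{proof}

We need two known facts about disconnected graphs. If $u_{xa}\ne0$ in the fundamental representation, then the components of $x$ and $a$ are quantum isomorphic~\cite{LMR,Meu}. If $G$ is connected, then $\qut(mG)$ is the free wreath product $\qut(G)\wr_*S_m^+$~\cite{BBfree}. In particular, when $\qut(G)$ is trivial, the fundamental representation of $\qut(mG)$ is $V\otimes I$ for an $m\times m$ magic unitary $V$.

Note also that if $\aut(G)$ is trivial and $G$ has no nonlocal symmetry, then $\qut(G)$ is trivial. Indeed, the Haar trace must then vanish on all off-diagonal entries. So the three cases below do not overlap.

\begin{theorem}\label{thm:union}
Let $G=m_1G_1\cup\cdots\cup m_kG_k$, where the $G_i$ are connected and pairwise non-isomorphic and $m_i\ge1$. If some $G_i$ has nonlocal symmetry, or two of the $G_i$ are quantum isomorphic, then $G$ has nonlocal symmetry. Otherwise, put
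\[w_i=\begin{cases}
2m_i&\text{if $G_i$ has quantum symmetry,}\\
m_i&\text{if $G_i$ has no quantum symmetry and $\aut(G_i)\ne1$,}\\
0,1,1,2,3&\text{if $\aut(G_i)=1$ and $m_i$ is $1,2,3,4$ or at least $5$, respectively.}
\end{cases}\]
Then $G$ has nonlocal symmetry if and only if $\sum_iw_i\ge3$.
\end{theorem}
\begin{proof}
Nonlocal symmetry passes from a union of components to $G$. As noted in~\cite{RS}, a quantum isomorphism between non-isomorphic components gives a correlation that exchanges them, which no automorphism does. This proves the first claim.

Suppose that $\sum_iw_i\ge3$. If some $m_i\ge5$, use $V\otimes I$ on $m_iG_i$ with $V$ from Theorem~\ref{thm:K5}. Otherwise, cut $G$ into pieces. Each component with a non-trivial automorphism is a piece of weight $w_i/m_i$, and each $m_iG_i$ with $\aut(G_i)=1$ is a piece of weight $w_i$. All weights are at most two, so some of the pieces have total weight exactly two. Their union has quantum symmetry, because it has either a component with quantum symmetry or two disjoint automorphisms. The remaining pieces have positive total weight and so admit a non-trivial automorphism. Lemma~\ref{lem:activate} applies.

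Suppose that $\sum_iw_i\le2$. The fundamental representation is block diagonal, with one block for each $m_iG_i$. Blocks of weight zero are identity matrices, and blocks of weight one have commuting entries. So we are done by Theorem~\ref{thm:RS}(c), unless there is a single non-trivial block of weight two. This block belongs to $G_i$, to $2G_i$ with $G_i$ having no quantum symmetry, or to $4G_i$ with $\qut(G_i)$ trivial. Its correlations are local by assumption, by Theorem~\ref{thm:RS}(d), or by Theorem~\ref{thm:RS}(a) respectively.
\end{proof}

\begin{cor}\label{cor:detect}
For a connected graph $G$ the following are equivalent: $G$ has quantum symmetry; $G\cup K_2$ has nonlocal symmetry; $2G$ has nonlocal symmetry.
\end{cor}
\begin{proof}
If $G$ has nonlocal symmetry then all three hold. Otherwise compute the weights in Theorem~\ref{thm:union}, noting that the only graph quantum isomorphic to $K_2$ is $K_2$.
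\end{proof}

\section{Graphs on at most seven vertices}\label{sec:small}

We finish by extending the classification for five vertices in~\cite[Section~6.1]{RS}. Call a set of vertices \emph{twins} if every permutation of it, extended by the identity, is an automorphism.

\begin{prop}
A graph on at most seven vertices has nonlocal symmetry if and only if it has three disjoint automorphisms or five twins.
\end{prop}
\begin{proof}
Three disjoint automorphisms suffice by Theorem~\ref{thm:RS}(e). Five twins suffice by Theorem~\ref{thm:K5}, since any magic unitary on the twins, extended by the identity, commutes with the adjacency matrix.

Suppose that the graph has neither. Its fundamental representation $U$ is block diagonal over the orbits of its quantum automorphism group, and these form an equitable partition~\cite{LMR}. So each orbit induces a regular graph. Call two orbits \emph{unlinked} if all or none of the edges between them are present. This is automatic when their sizes are coprime. If an orbit is unlinked from all others, then the automorphisms of its induced graph extend by the identity. Orbits of size one do not affect locality, and we go through the possible sizes of the others.

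If there are at most two, each of size at most three, then Theorem~\ref{thm:RS}(c) applies. If there is a single one of size four, use Theorem~\ref{thm:RS}(a). If there is a single one of size five, six or seven, then up to complement it induces an empty graph, $3K_2$, $C_3\cup C_4$, $2K_3$ or a cycle. The first three are excluded by our assumption. The graph $2K_3$ is covered by Theorem~\ref{thm:RS}(d), and these cycles have no quantum symmetry~\cite{Ban}. For sizes $(5,2)$, the larger orbit must induce $C_5$, and Theorem~\ref{thm:RS}(c) applies.

Every regular graph on four vertices has two disjoint automorphisms. So sizes $(4,3)$ are excluded, and for sizes $(4,2)$ the orbits are linked. Each vertex $x$ of the larger orbit then has a unique neighbor $f(x)$ in the smaller, and $f$ is onto. Commutation with the adjacency matrix gives $u_{f(x)b}=\sum_{a:f(a)=b}u_{xa}$. A player can therefore handle the question $f(x)$ by answering $x$ and applying $f$. Locality follows from $Q(4)=L(4)$.

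For the remaining sizes $(2,2,2)$ and $(3,2,2)$, some pair of orbits is linked. These have size two and are joined by a perfect matching, so their blocks of $U$ coincide. Again Theorem~\ref{thm:RS}(c) applies.
\end{proof}

\section{Discussion}

Theorems~\ref{thm:main} and~\ref{thm:union} reduce nonlocal symmetry to questions about connected prime graphs. They do not classify the primes, and no algorithm can decide all graphs. Indeed, van Dobben de Bruyn and Slofstra~\cite{DS} proved that it is undecidable whether a graph has quantum symmetry. Complementation preserves this property and makes a disconnected graph connected. So by Corollary~\ref{cor:detect}, nonlocal symmetry is undecidable as well.

Several questions remain. We have shown that $Q(5)$ is not a polytope, but we have not described it. Is it semialgebraic, and does each of its points have a finite-dimensional realization? We also do not know the largest order up to which three disjoint automorphisms and five twins account for all nonlocal symmetry. Finally, the method of Section~\ref{sec:factor} rests on the additivity of distance in a cartesian product. It would be interesting to find a substitute for the direct and strong products.

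\end{document}
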